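# Spatial Adjustment of Randomized Field Trials: Valid Standard Errors and No Loss of Efficiency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spatial analyses of randomized experiments when the plot effects are arbitrary constants and randomization is the only source of chance. The working covariance model may be wrong, and each treatment may have as few as two replicates. We find the randomization variance of the generalized least squares estimator as the number of treatments grows. If the working model includes a nugget and is fitted by residual maximum likelihood, the usual standard errors are asymptotically correct, or conservative when the fitted nugget is zero, and the estimator is asymptotically at least as precise as the unadjusted one. Both properties can fail without a nugget. We also prove that Papadakis's neighbour adjustment is asymptotically valid, and find the factor by which its iterated form understates the variance.

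## 1 Introduction

In field trials, neighbouring plots tend to be alike, and much precision can be gained by using this fact in the analysis. Papadakis (1937) and Bartlett (1938) took the mean residual of adjacent plots as a covariate, and Bartlett (1978) suggested iterating the adjustment. Current practice is to fit a spatial covariance model by residual maximum likelihood (REML; Patterson and Thompson, 1971) and to estimate treatment effects by generalized least squares (Gleeson and Cullis, 1987; Gilmour et al., 1997).

The classical analysis of variance needs no model for the soil, because randomization justifies its standard errors. Whether neighbour methods have a similar justification has been debated for decades (Bartlett, 1978; Besag and Kempton, 1986; Piepho et al., 2013). Their unbiasedness is known (Zimmerman and Harville, 1989), but the theory for their variances assumes a stochastic model for the field (Atkinson, 1969; Martin, 1982). The evidence under randomization is numerical. Wilkinson et al. (1983) found the Papadakis analysis somewhat conservative and its iterated form markedly liberal, while Zimmerman and Harville (1991) found likelihood-based analyses roughly valid on uniformity data.

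Design-based theory for regression adjustment (Lin, 2013; Lei and Ding, 2021; Chang, 2023; Song, 2025) concerns covariates measured before treatment and a few large arms. A variety trial has many treatments with few replicates, and its covariates are built from the responses. The error in each estimated treatment effect then passes into the adjustment of other treatments and does not vanish in large samples.

This leaves two questions. When are the standard errors of a spatial analysis valid under randomization alone? Can a wrong spatial model make the estimates worse than the plain treatment means? To our knowledge, neither has been answered theoretically.

We answer both for completely randomized and complete block designs. Our main step is a formula for the randomization variance of the generalized least squares estimator. It shows that the true and reported variances agree precisely when the REML score for a nugget, that is, an added white noise component, is negligible. Fitting a nugget therefore calibrates the standard errors, whatever the rest of the model. The efficiency guarantee then follows from the inequality between harmonic and geometric means. We also give parallel results for the two Papadakis methods.

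## 2 Preliminaries

There are $n$ plots in $b$ blocks of equal size $m=v\ell$. Each of $v\ge2$ treatments is given to $\ell$ plots in every block, uniformly at random and independently across blocks. The replication is $r=b\ell\ge2$. Complete randomization has $b=1$, and randomized complete blocks have $\ell=1$. Let $t_j$ be the indicator vector of the plots with treatment $j$. We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms, and $+$ for the Moore–Penrose inverse. Limits are taken as $n\to\infty$.

We make the additivity assumption of classical randomization theory.

**(A)** The response vector is $Y=\sum_j\tau_jt_j+e_0+e$, where $e_0$ is constant within blocks, $e$ has zero block sums, neither is random, and $n^{-1}\sum_ie_i^4$ is bounded.

The field $e$ may contain trends, patches, periodic patterns and unequal variability.

Let $J$ be the projection onto vectors with zero block sums. The treatment and residual projections are
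$$P=r^{-1}\sum_jt_jt_j^\top-n^{-1}11^\top,\qquad R=J-P,$$
with ranks $v-1$ and $f=n-b-v+1\ge n/4$. For a nonzero contrast $c$, put $u_c=r^{-1}\sum_jc_jt_j$. The unadjusted estimator of $c^\top\tau$ is $c^\top\tilde\tau=u_c^\top Y$. Its variance is $|c|^2E(s^2)/r$, where $s^2=|RY|^2/f$; see Lemma S1.

An analysis reports an estimator and a variance estimate $\widehat{\rm var}$. We call it asymptotically *valid* if $r\{E(\widehat{\rm var})-{\rm var}\}/|c|^2\to0$, where ${\rm var}$ is the randomization variance of the estimator. We call it *valid or conservative* if the limit inferior is nonnegative. This is the large-sample form of the classical notion of validity (Grundy and Healy, 1950).

A spatial analysis fits fixed block and treatment effects with a working covariance matrix $\sigma^2\Sigma_\gamma$. The next two conditions concern only the analyst's model and the layout of the plots.

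**(W)** The parameter $\gamma$ lies in a fixed compact box in $\mathbb R^p$. Uniformly in $n$ and $\gamma$, the eigenvalues of $\Sigma_\gamma$ are bounded away from $0$ and $\infty$, and its partial derivatives up to order $p+1$ are bounded in operator norm.

**(S)** The plots are points of $\mathbb Z^d$. For each block $\mathcal B$ and each fixed shift $\Delta$, the set $\mathcal B\setminus(\mathcal B+\Delta)$ has $o(m)$ points. For each $\gamma$, either $\Sigma_\gamma$ or $\Sigma_\gamma^{-1}$ has entries $\varrho_\gamma(i-i')$, where $\varrho_\gamma$ is even, absolutely summable and free of $n$.

Both hold for the usual separable first-order autoregression, with or without a nugget, when its correlations stay away from $\pm1$ and the blocks are rectangles with growing sides. Condition (S) is needed only when $r$ is fixed.

## 3 Spatially Adjusted Estimator

Suppressing $\gamma$, define
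$$A=(J\Sigma J)^+,\qquad G=(PAP)^+,\qquad \Pi=(R\Sigma R)^+=A-AGA .$$
The generalized least squares estimator and its reported variance are
$$c^\top\hat\tau=u_c^\top GAY,\qquad \widehat{\rm var}=\hat\sigma^2u_c^\top Gu_c,\qquad \hat\sigma^2=Y^\top\Pi Y/f .$$
They are evaluated at an estimate $\hat\gamma$, which may be any function of $R$ and $RY=Re$. The estimation error is $u_c^\top\delta$, where $\delta=GAe$. Put
$$Q=\frac{|\delta|^2}{v-1},\qquad M=\frac{{\rm tr}\,G}{v-1}.$$
By Lemma S1, the estimator is unbiased and
$${\rm var}(c^\top\hat\tau)=\frac{|c|^2}{r}E(Q_{\hat\gamma}),\qquad E(\widehat{\rm var})=\frac{|c|^2}{r}E(\hat\sigma^2M_{\hat\gamma}).\tag{1}$$

The task is thus to find $Q$, which is not observable. We compare $Q$ and $M$ with
$$V=\frac{f\,|\Pi Y|^2}{({\rm tr}\,\Pi)^2},\qquad h=\frac{f}{{\rm tr}\,\Pi}.$$
The statistic $V$ has the form of the generalized cross-validation score (Craven and Wahba, 1979), and $h$ is the harmonic mean of the nonzero eigenvalues of $R\Sigma R$. The Supplementary Material gives the proofs of the following results.

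**Theorem 1.** *Assume (A) and (W), and let $v\to\infty$. Suppose that either $r\to\infty$, or $r$ is fixed and (S) holds.*

*(a) $E\sup_\gamma|Q_\gamma-V_\gamma|\to0$.*

*(b) $E\sup_\gamma|M_\gamma-h_\gamma|\to0$.*

*(c) If $r$ is fixed and $\theta=1/r$, then, uniformly in $\gamma$,*
$$n^{-1}{\rm tr}\{\theta I+(1-\theta)\Sigma_\gamma/h_\gamma\}^{-1}=1+o_p(1).$$

By (1) and part (a), $|c|^2V_{\hat\gamma}/r$ is a valid variance estimate however $\hat\gamma$ is chosen. Minimizing $V_\gamma$ attains, asymptotically, the smallest variance available in the working family.

For fixed $r$, the proof rests on a form of asymptotic freeness between the design and the working covariance. The idea comes from free probability (Voiculescu, 1991; Nica, 1993; Au et al., 2021), and equations like that in (c) are known for sketched pseudoinverses (LeJeune et al., 2024). We need a version for quadratic forms in a fixed field under block randomization, which we prove directly.

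Theorem 1 reduces the validity of the usual standard errors to a comparison of $V$ with $\hat\sigma^2h$. Their ratio is $|\Pi Y|^2/(\hat\sigma^2{\rm tr}\,\Pi)$, and setting it to one is the REML equation for a nugget. This leads to the following condition.

**(N)** The working family is $\Sigma_\gamma=\psi I+(1-\psi)K_\phi$, with $\gamma=(\psi,\phi)$ and $0\le\psi\le1$. The fitted matrix $\hat C=\hat\sigma^2\Sigma_{\hat\gamma}$ minimizes the REML criterion
$$\mathcal L(C)=\log{\det}_+(RCR)+Y^\top(RCR)^+Y$$
over all $C=\sigma^2\Sigma_\gamma$, where $\det_+$ is the product of the nonzero eigenvalues.

Let $\Lambda=\mathcal L(s^2I)-\mathcal L(\hat C)\ge0$ be the likelihood ratio statistic against independent errors. In the degenerate case $RY=0$, set $\hat\psi=1$ and $\Lambda=0$.

**Theorem 2.** *Assume (N) and the conditions of Theorem 1.*

*(a) In every sample, $V_{\hat\gamma}\le\hat\sigma^2h_{\hat\gamma}\le s^2\exp(-\Lambda/f)$. The first inequality is an equality whenever $\hat\psi>0$.*

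*(b) The REML analysis is asymptotically valid or conservative. It is valid if ${\rm pr}(\hat\psi>0)\to1$.*

*(c) There is no asymptotic loss of efficiency:*
$$\frac{r}{|c|^2}{\rm var}(c^\top\hat\tau)\le E\{s^2\exp(-\Lambda/f)\}+o(1)\le\frac{r}{|c|^2}{\rm var}(c^\top\tilde\tau)+o(1).$$

Theorem 2 requires neither that $K_\phi$ resemble the field nor that $\hat\gamma$ converge. Part (c) also turns an improvement in fit into a lower bound on the gain in precision.

Fitting the scale alone is not enough. Take a single matrix $\Sigma$, let $r\to\infty$, and write $a={\rm tr}\,A/(n-b)$. Let $e$ be an eigenvector of $A$ for its largest eigenvalue $\lambda$, with $|e|^2=n-b$. Equations (S4) and (S5) give
$$V=(\lambda/a)^2+o_p(1),\qquad\hat\sigma^2h=\lambda/a+o_p(1),$$
whereas $E(s^2)=1$. If $\lambda/a$ stays away from one, the analysis is both liberal and less precise than no adjustment.

With fixed replication, even the unadjusted estimator need not be approximately normal, so Theorems 1 and 2 concern variances. With growing replication we also obtain confidence intervals, for any number of treatments.

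**Theorem 3.** *Assume (A) and (W), and let $r\to\infty$ with $v\ge2$ arbitrary. Suppose that $\hat\gamma-\gamma_n=o_p(1)$ for a nonrandom sequence $\gamma_n$, and that $x=A_{\gamma_n}e$ satisfies $\liminf|x|^2/n>0$ and $\sum_ix_i^4=o(nr)$.*

*(a) The statistic $\{\hat\tau_1-\hat\tau_2-(\tau_1-\tau_2)\}/(2V_{\hat\gamma}/r)^{1/2}$ converges in distribution to $N(0,1)$.*

*(b) Under (N), the usual interval $\hat\tau_1-\hat\tau_2\pm z_{\alpha/2}\widehat{\rm var}^{1/2}$ has asymptotic coverage at least $1-\alpha$. The coverage tends to $1-\alpha$ if ${\rm pr}(\hat\psi>0)\to1$.*

Our results do not cover non-additive treatment effects, incomplete block designs, the omnibus Wald test, or intrinsic models such as first differences, whose covariance is unbounded.

## 4 Papadakis Adjustment

Let $N$ have entries $\nu(i-i')$, where $\nu$ is a fixed, even, finitely supported probability mass function on $\mathbb Z^d$ with $\nu(0)=0$. Thus $N$ averages over neighbouring plots.

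The original method uses the covariate $NRY$. Its estimator and residual mean square are
$$u_c^\top(Y-\hat\beta NRY),\qquad s_{\rm P}^2=|R(Y-\hat\beta NRY)|^2/f,$$
where $\hat\beta$ minimizes the residual mean square over a fixed compact interval containing zero. The reported variance is $|c|^2s_{\rm P}^2/r$.

The iterated method recomputes the residuals from the adjusted estimates. At convergence, the vector $\hat\mu$ of fitted block and treatment effects satisfies
$$\hat\mu=(I-R)\{Y-\hat\beta N(Y-\hat\mu)\}.\tag{2}$$
The estimator is $u_c^\top\hat\mu$, and the reported variance is $|c|^2s_{\rm I}^2/r$ with $s_{\rm I}^2=|R\{Y-\hat\beta N(Y-\hat\mu)\}|^2/f$. Here we allow any slope $\hat\beta$ determined by $R$ and $RY$ with $|\hat\beta|\le\beta_0<1$. Equation (2) is generalized least squares with $\Sigma_\beta=(I-\beta N)^{-1}$, a known connection (see Martin, 1982). Write $\hat h$ for the value of $h$ at $\Sigma_{\hat\beta}$.

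**Theorem 4.** *Assume (A), let $v\to\infty$ with $r$ fixed, and let the layout be as in (S).*

*(a) The original Papadakis analysis is asymptotically valid, and its estimator is asymptotically at least as precise as the unadjusted one.*

*(b) The iterated estimator has variance $|c|^2\{E(\hat h^2s_{\rm I}^2)+o(1)\}/r$, and*
$$\max(\hat h,1)\ge1+\frac{r-1}{2r^2}\,\hat\beta^2\sum_\Delta\nu(\Delta)^2+o_p(1).$$
*Hence the iterated analysis is liberal whenever $|\hat\beta|$ and $s_{\rm I}^2$ stay away from zero.*

*(c) For plots on a line with $\nu(\pm1)=1/2$,*
$$(\hat h+r-1)^2-\hat\beta^2\hat h^2=r^2+o_p(1).$$

As the slope approaches one, the root in (c) approaches $(2r-1)/(2r-2)$. The true variance is then about $2.25$, $1.56$ and $1.36$ times the reported one for $r=2,3,4$. This accounts for the effect of iteration observed by Wilkinson et al. (1983). Multiplying the standard errors by $\hat h$ restores validity.

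# Supplementary Material

## S1 Lemmas

We write $\lesssim$ for an inequality up to a constant free of $n$. Let $\mathcal P$ be the partition of the plots into treatment classes, with the labels removed. It determines $P$, $R$, $\hat\gamma$, $G$ and $\delta$. Put $w=(t_1-t_2)/(2r)^{1/2}$.

Two standard inequalities are used. A polynomial $\xi$ of degree at most two in independent random signs satisfies $E\xi^4\le81(E\xi^2)^2$ (Bonami, 1970). Any function $F$ of the allocation satisfies
$${\rm var}\,F\le\frac1{2m}\sum E(F-F^{ii'})^2,\tag{S1}$$
where the sum is over unordered pairs of plots in a common block and $F^{ii'}$ is the value after their treatments are exchanged. This is the spectral gap of random transpositions (Diaconis and Shahshahani, 1981), tensorized over blocks.

**Lemma S1.** *We have $E(u_c\mid\mathcal P)=0$, $E(u_cu_c^\top\mid\mathcal P)=|c|^2P/\{r(v-1)\}$, and $E(P)/(v-1)=E(ww^\top)=J/(n-b)$.*

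**Lemma S2.** *Let $x=Jx$ and the symmetric matrix $B=JBJ$ be nonrandom, with ${\rm tr}\,B=0$ and $\|B\|\lesssim1$. Then*

*(a) $E|PBw|^2=E\|PBP\|_F^2/(v-1)\lesssim1/r$;*

*(b) $E(w^\top BPx)^2=E|PBPx|^2/(v-1)\lesssim|x|^2/(nr)$;*

*(c) ${\rm var}(|Px|^2)\le8v|x|^4/n^2$.*

For the last lemma, let $K$ have entries $\varrho(i-i')$ with $\varrho$ even and absolutely summable. Call a sequence of matrices *admissible* if it equals $g_n(K)$ for nonrandom, uniformly bounded and equicontinuous functions $g_n$ on a compact interval containing the spectra of $K$. Let $U=\sum_jt_jt_j^\top-I$. Thus $U_{ii'}=1$ exactly when $i\ne i'$ and the two plots share a treatment.

**Lemma S3.** *Assume (A), let $r$ be fixed, and let the layout be as in (S). Let $C,C',B_1,\dots,B_k$ be admissible, with $k\ge0$ and ${\rm tr}\,B_l=0$ for all $l$. Put $\mathcal U=UB_1U\cdots B_kU$. Then*
$$\|JC-CJ\|\to0,\qquad{\rm tr}(C\,\mathcal U)=o_p(n),\qquad e^\top C\,\mathcal U\,C'e=o_p(n).$$

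## S2 Technical Proofs

### S2.1 Proofs of Lemmas

**Proof of Lemma S1.** Given $\mathcal P$, the labels are uniformly permuted among the classes. This gives the first two identities, and in particular $E(ww^\top\mid\mathcal P)=P/(v-1)$.

Treatments 1 and 2 can be allocated by drawing $\ell$ disjoint random pairs of plots in each block and tossing a coin within each pair. Hence
$$w=(2r)^{-1/2}\sum_{k=1}^r\epsilon_kd_k,\tag{S2}$$
where $d_k$ is the difference of the coordinate vectors of the $k$th pair and the $\epsilon_k$ are independent signs. Since $\sum_kE(d_kd_k^\top)=2\ell J/(m-1)$, the last identity follows. ∎

**Proof of Lemma S2.** The equalities in (a) and (b) follow from Lemma S1. Let $\mathcal F$ be generated by the pairs in (S2) and the allocation of treatments $3,\dots,v$. Let $D$ be the diagonal projection onto the paired plots. Then $P'=P-ww^\top$ is $\mathcal F$-measurable, and $E(ww^\top\mid\mathcal F)\preceq D/r$. Also, $E\|DZ\|_F^2=(2/v)E\|Z\|_F^2$ for any vector or matrix $Z$ determined by $\mathcal P$. Therefore
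$$E|P'Bw|^2\le r^{-1}E\|DBP'\|_F^2\le r^{-1}\{(4/v)E\|BP\|_F^2+2\|B\|^2\}\lesssim1/r,$$
$$E(w^\top BP'x)^2\le r^{-1}\{(4/v)E|BPx|^2+2\|B\|^2E(w^\top x)^2\}\lesssim|x|^2/(nr).$$
For (a) and (b) it remains to bound $E(w^\top Bw)^2$ and $E\{(w^\top Bw)^2(w^\top x)^2\}$.

Let $g$ be a function of an unordered pair. Within a block, each pair meets at most $2m$ pairs, so the values of $g$ at two disjoint random pairs have covariance $O({\rm var}\,g/m)$. Since blocks are independent and $\ell\le m$,
$${\rm var}\Big\{r^{-1}\sum_kg(d_k)\Big\}\lesssim r^{-2}\sum_kE\,g(d_k)^2.\tag{S3}$$

Write $w^\top Bw=\zeta+\xi$, where $\zeta=(2r)^{-1}\sum_kd_k^\top Bd_k$. We have $E\zeta={\rm tr}\,B/(n-b)=0$, so $E\zeta^2\lesssim1/r$ by (S3). Any prescribed value of the $k$th pair can be imposed by at most two transpositions of plots, which change $\zeta$ by $O(1/r)$. Thus $E(\zeta^2\mid d_k)\lesssim1/r$, and
$$E\{\zeta^2(w^\top x)^2\}=(2r)^{-1}\sum_kE\{\zeta^2(d_k^\top x)^2\}\lesssim r^{-1}E(w^\top x)^2 .$$
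The $r\times r$ matrix $(d_k^\top Bd_l)$ has norm at most $2\|B\|$, so $E(\xi^2\mid\mathcal F)\lesssim1/r$. Bonami's inequality and the Cauchy–Schwarz inequality, applied given $\mathcal F$, yield $E\{\xi^2(w^\top x)^2\}\lesssim r^{-1}E(w^\top x)^2$. As $E(w^\top x)^2=|x|^2/(n-b)$, this proves (a) and (b).

For (c), write $|Px|^2=r^{-1}\sum_j(t_j^\top x)^2$. Exchanging the different treatments of plots $i$ and $i'$ changes this by $2r^{-1}(x_{i'}-x_i)(S-S')$. Here $S$ and $S'$ are the totals of $x$ over the other plots with those two treatments. Pairing those plots as in (S2) gives $E(S-S')^2\le4|x|^2/v$, conditionally on the two treatments. Now apply (S1) and $\sum(x_i-x_{i'})^2=m|x|^2$. ∎

**Proof of Lemma S3.** Suppose first that $\varrho$ has finite support. For a block $\mathcal B$, the vector $K1_{\mathcal B}-\{\sum_\Delta\varrho(\Delta)\}1_{\mathcal B}$ is bounded and has $o(n)$ nonzero entries. Since $b$ is bounded, $\|JK(I-J)\|\to0$. Truncation of $\varrho$ and polynomial approximation of $g_n$ give the first assertion.

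*Reduction.* Fix $\varepsilon>0$. Since $\|U\|\le r$, each of the following steps changes the other two quantities by $O(\varepsilon n)+o(n)$. Replace the $g_n$ by polynomials of bounded degree and coefficients. Replace $\varrho$ by a finitely supported function. Replace $e$ by a bounded vector with zero block sums, as (A) permits.

All nonrandom matrices now have bounded entries and link only plots within a bounded distance. The diagonal of $B_l$ is constant outside $o(n)$ edge plots. This constant is $O(\varepsilon)+o(1)$, because the original trace was zero. Subtract it, and then set the remaining $o(n)$ diagonal entries to zero, which affects $o(n)$ bounded terms. Finally, by the first assertion, replace $C'e$ by $y=JC'e$, and put $x=C^\top e$.

It therefore suffices to treat ${\rm tr}(C\,\mathcal U)$ and $x^\top\mathcal Uy$ when the $B_l$ have zero diagonals, $x$ and $y$ are bounded, and $y$ has zero block sums.

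*Walks.* A walk is a sequence of plots $(i_0,j_0,i_1,j_1,\dots,i_k,j_k)$ with $B_l(j_{l-1},i_l)\ne0$ for each $l\ge1$. It is realized if $U_{i_lj_l}=1$ for all $l$. There are $O(n^{k+2})$ walks, of which $O(n^{k+1})$ repeat a plot. In any allocation, each plot starts $O(1)$ realized walks.

Revealing treatments one plot at a time gives two facts. If $q$ given pairs form a forest, the probability that each pair shares a treatment is $O(n^{-q})$. If the pairs are disjoint, this probability is
$$v^{-q}\Big\{\prod\omega(i_l,j_l)+O(1/v)\Big\},$$
where $\omega=1$ for plots in different blocks and $\omega=(\ell-1)/\ell$ for plots in the same block.

The expected number of realized walks that repeat a plot is $O(1)$. To see this, stop a walk at its first repetition.

- If the repetition is at $j_l$, then $j_l\ne i_l$ and the first $l+1$ pairs form a forest. There are $O(n^{l+1})$ such prefixes, each realized with probability $O(n^{-l-1})$.
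- If it is at $i_l$, then $i_l\ne j_{l-1}$, since $B_l$ has zero diagonal. So $j_{l-1}$ lies within a bounded distance of an earlier plot. There are $O(n^l)$ such prefixes, each realized with probability $O(n^{-l})$.

Every prefix has $O(1)$ realized extensions, which proves the claim.

*The trace.* Only $O(n^{k+1})$ walks through distinct plots have $C(j_k,i_0)\ne0$, and each is realized with probability $O(n^{-k-1})$. Hence $E|{\rm tr}(C\,\mathcal U)|=O(1)$.

*The quadratic form.* The preceding estimates give
$$E(x^\top\mathcal Uy)=v^{-k-1}\sum_{\rm walks}x_{i_0}y_{j_k}\prod_{l=0}^k\omega(i_l,j_l)\prod_{l=1}^kB_l(j_{l-1},i_l)+O(1).$$
The sum over $j_k$ vanishes, because $\omega$ depends only on blocks. An exchange of two treatments alters $O(1)$ entries of $U$, and hence alters $x^\top\mathcal Uy$ by $O(1)$. By (S1), its variance is $O(n)$. Letting $\varepsilon\downarrow0$ completes the proof. ∎

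### S2.2 Proofs of Theorems

**Proof of Theorem 1.**

*Step 1: reduction to a single $\gamma$.* Under (W), $A_\gamma$, $G_\gamma$ and $\Pi_\gamma$ are bounded and Lipschitz in operator norm, with nonrandom constants. So $M$, $h$, $V$ and the normalized trace in (c) are bounded and Lipschitz.

For $Q$, put $x_\gamma=A_\gamma e$ and
$$Z=(v-1)^{-1/2}\sup_\gamma\Big(|Px_\gamma|+\sum_{k=1}^p|P\partial_kx_\gamma|\Big).$$
The Sobolev inequality on the parameter box, applied to each coordinate, and Lemma S1 give
$$EZ^2\lesssim\sum_{|\alpha|\le p+1}\int\frac{E|P\partial^\alpha x_\gamma|^2}{v-1}\,d\gamma\lesssim1 .$$
Since $\delta_\gamma=G_\gamma Px_\gamma$,
$$|\delta_\gamma-\delta_{\gamma'}|\lesssim(v-1)^{1/2}Z\,|\gamma-\gamma'|,\qquad|Q_\gamma-Q_{\gamma'}|\lesssim Z^2|\gamma-\gamma'|.$$
A finite net now reduces the theorem to a single $\gamma$.

*Step 2: $r\to\infty$.* Put $a={\rm tr}\,A/(n-b)$, $B=A-aJ$ and $x=Ae$. From $GAP=P$ we get $G=(P-GBP)/a$. Lemma S2(a) and (b) then give
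$$\frac{E|\delta-Px/a|^2}{v-1}\lesssim\frac1r,\qquad E(M-1/a)^2\lesssim\frac1r,\qquad E(w^\top Gw-1/a)^2\lesssim\frac1r.\tag{S4}$$
Next, $\Pi=A-AGA$, where $G$ has rank $v-1$, and $E|\delta|^2\lesssim E|Px|^2\lesssim v$. Hence
$$\frac1h=a+O(1/r),\qquad\frac{E|\Pi e-x|^2}{n}\lesssim\frac1r,\qquad E\Big|V-\frac{|x|^2}{a^2(n-b)}\Big|\to0.\tag{S5}$$
Nothing so far requires $v\to\infty$. When $v\to\infty$, Lemmas S1 and S2(c) show that $|Px|^2/(v-1)-|x|^2/(n-b)\to0$ in mean square. This proves (a) and (b).

*Step 3: fixed $r$, removal of the blocks.* Here $Q$ is bounded, so convergence in probability suffices. Put
$$P_0=\theta(I+U),\qquad R_0=I-P_0,\qquad\Pi_0=(R_0\Sigma R_0)^+,$$
$$\delta_0=e-\Sigma\Pi_0e,\qquad G_0=\Sigma-\Sigma\Pi_0\Sigma,\qquad q=n^{-1}{\rm tr}\,\Pi_0 .$$
The projection $J$ commutes with $P_0$, and $P=JP_0$ and $R=JR_0$. If $\Sigma$ commuted with $J$, then $\delta_0$ would equal $\delta$, and $\Pi_0$ and $G_0$ would agree with $\Pi$ and $G$ on the range of $J$.

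By (S), $\Sigma$ is admissible. By Lemma S3, it is within $o(1)$ in norm of $J\Sigma J+(I-J)\Sigma(I-J)$, which does commute with $J$. Since $I-J$ has bounded rank, parts (a), (b) and (c) reduce to showing that the following three quantities are $o_p(1)$:
$$F_1=\frac1n\Big\{\frac{q^2}{\theta}\delta_0^\top\delta_0-(1-\theta)e^\top\Pi_0^2e\Big\},$$
$$F_2=\frac{q\,{\rm tr}\,G_0}{\theta n}-(1-\theta),\qquad F_3=\frac1n{\rm tr}(\theta I+q\Sigma)^{-1}-1 .$$

*Step 4: reduction to $\Sigma$ near $I$.* Replace $\Sigma$ by $I+z(\Sigma-I)$. For $z\in[0,1]$, the inverses that define the $F_k$ are uniformly bounded. They remain so on a fixed thin open rectangle around $[0,1]$ in the complex plane. On this rectangle the $F_k(z)$ are analytic and bounded, uniformly in $n$ and in the allocation.

Fix $z_0\in(0,1)$ and $\varepsilon>0$. By Montel's theorem and the identity theorem, there are finitely many points of $(0,z_0)$ and an $\eta>0$ such that any analytic function with this bound, and smaller than $\eta$ at those points, is smaller than $\varepsilon$ at $z=1$. It thus suffices to prove $F_k(z)=o_p(1)$ for small real $z$. In other words, we may assume that $\|\Sigma-I\|$ is as small as we wish.

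*Step 5: expansion.* Choose $\kappa>0$ so that $H=\kappa(\Sigma+\kappa I)^{-1}$ has trace $\theta n$. Then $\kappa$ is nonrandom and bounded away from $0$ and $\infty$. The matrix $B=H-\theta I$ is admissible and has zero trace. Put
$$W=\frac{P_0}{\theta}-\frac{R_0}{1-\theta}=\frac{r}{r-1}U .$$
By Step 4, we may assume that $\|B\|\,\|W\|\le1/2$.

For any vector $x$, the vector $x_1=x-\Sigma\Pi_0x$ lies in the range of $P_0$, and $x_2=\kappa\Pi_0x$ lies in the range of $R_0$. Set $y=\theta x_1+(1-\theta)x_2$, so that $Wy=x_1-x_2$. Since $H\Sigma=\kappa(I-H)$,
$$Hx=Hx_1+(I-H)x_2=y+BWy .$$
Thus $y=Lx$, where $L=\sum_{k\ge0}(-BW)^kH$. Solving for $x_1$ and $x_2$ gives
$$\kappa\Pi_0=(I-\theta W)L,\qquad G_0=\{I+(1-\theta)W\}L\Sigma .$$

The series converges geometrically, so Lemma S3 applies term by term. For admissible $C$, it gives ${\rm tr}(LC)={\rm tr}(HC)+o_p(n)$ and ${\rm tr}(WLC)=o_p(n)$. Therefore
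$$\kappa q=\theta+o_p(1),\qquad n^{-1}{\rm tr}\,G_0=\kappa(1-\theta)+o_p(1).$$
These give $F_2=o_p(1)$. They also give $\|(\theta I+q\Sigma)^{-1}-H/\theta\|=o_p(1)$, so $F_3=o_p(1)$.

Finally, take $x=e$. By Lemma S3,
$$\theta|\delta_0|^2-(1-\theta)\kappa^2|\Pi_0e|^2=y^\top Wy=\sum_{k,l\ge0}(-1)^{k+l}e^\top H(WB)^kW(BW)^lHe=o_p(n).$$
Together with $\kappa q=\theta+o_p(1)$, this gives $F_1=o_p(1)$. ∎

**Proof of Theorem 2.** (a) If $RY=0$, all three quantities vanish. Otherwise, $\hat C+\varepsilon I$ belongs to the working family for all $\varepsilon\ge0$, and for small negative $\varepsilon$ as well when $\hat\psi>0$. Hence
$$\frac{d}{d\varepsilon}\mathcal L(\hat C+\varepsilon I)\Big|_{\varepsilon=0}=\frac{{\rm tr}\,\Pi}{\hat\sigma^2}-\frac{|\Pi Y|^2}{\hat\sigma^4}$$
is nonnegative, and is zero when $\hat\psi>0$. This is the first inequality and its equality case.

Let $\lambda_1,\dots,\lambda_f$ be the nonzero eigenvalues of $R\hat CR$. Then $\mathcal L(\hat C)=\sum_k\log\lambda_k+f$ and $\mathcal L(s^2I)=f\log s^2+f$. Their geometric mean is therefore $s^2\exp(-\Lambda/f)$, while their harmonic mean is $\hat\sigma^2h_{\hat\gamma}$. This is the second inequality.

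(b) The quantities $\hat\sigma^2$, $h$ and $V$ are bounded. By (1) and Theorem 1,
$$\frac{r}{|c|^2}\{E(\widehat{\rm var})-{\rm var}(c^\top\hat\tau)\}=E(\hat\sigma^2h_{\hat\gamma}-V_{\hat\gamma})+o(1).$$
By (a), the integrand is nonnegative and vanishes when $\hat\psi>0$.

(c) By (1) and Theorem 1, the left side equals $E(V_{\hat\gamma})+o(1)$. Apply (a), and note from Lemma S1 that
$$E(s^2)=\frac{|e|^2}{n-b}=\frac{r}{|c|^2}{\rm var}(c^\top\tilde\tau).\qquad∎$$

**Proof of Theorem 3.** (a) The estimation error is $(2/r)^{1/2}w^\top\delta_{\hat\gamma}$. By Lemma S1 and Step 1 above,
$$E[\{w^\top(\delta_{\hat\gamma}-\delta_{\gamma_n})\}^2\mid\mathcal P]\lesssim Z^2|\hat\gamma-\gamma_n|^2=o_p(1).$$
With $a$ evaluated at $\gamma_n$, (S4) gives $w^\top\delta_{\hat\gamma}=w^\top x/a+o_p(1)$.

Given the pairs in (S2), $w^\top x$ is a weighted sum of independent signs with variance $(2r)^{-1}\sum_k(d_k^\top x)^2$. This variance has mean $|x|^2/(n-b)$. Moreover,
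$$r^{-2}\sum_kE(d_k^\top x)^4\lesssim\sum_ix_i^4/(nr)\to0 .$$
By (S3), the conditional variance concentrates at its mean, and the same bound verifies Lyapunov's condition. Part (a) follows from (S5) and the Lipschitz property of $V$.

(b) By (S4) and (S5),
$$(r/2)\widehat{\rm var}=\hat\sigma^2w^\top G_{\hat\gamma}w=\hat\sigma^2h_{\hat\gamma}+o_p(1).$$
Combine this with (a) and Theorem 2(a), whose proof used no condition on $v$. ∎

**Proof of Theorem 4.** (a) Since $Re=R_0e=(1-\theta)e-\theta Ue$, the adjusted error vector is
$$y=e-\beta NRe=\{I-\beta(1-\theta)N\}e+\beta\theta NUe .$$
As ${\rm tr}\,N=0$, Lemma S3 with $K=N$ gives $y^\top Wy=o_p(n)$ and $|(I-J)y|^2=o(n)$, uniformly over bounded $\beta$. Hence
$$\frac{|Py|^2}{v-1}-\frac{|Ry|^2}{f}=\frac{y^\top Wy}{n}+o(1)=o_p(1).$$
Both terms on the left are bounded. Evaluating at $\hat\beta$ and using Lemma S1 proves validity. The efficiency statement follows from $s_{\rm P}^2\le s^2$.

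(b) By (2), the vector $(I-\hat\beta N)(Y-\hat\mu)$ lies in the range of $R$. Multiplying it by $R\Sigma_{\hat\beta}$ gives $RY$, so it equals $\Pi Y$. Thus $\hat\mu$ is the generalized least squares fit, $s_{\rm I}^2=|\Pi Y|^2/f$, and $V=\hat h^2s_{\rm I}^2$. Since $\|N\|\le1$, the family $\Sigma_\beta$ satisfies (W) and (S). Theorem 1(a) and (1) give the variance.

Let ${\rm av}$ denote the average over the eigenvalues $u$ of $-\hat\beta N$. Then ${\rm av}\,u=0$ and ${\rm av}\,u^2=\hat\beta^2\sum_\Delta\nu(\Delta)^2+o(1)$. Theorem 1(c) reads
$${\rm av}\,\frac{1+u}{\theta(1+u)+(1-\theta)/\hat h}=1+o_p(1).\tag{S6}$$
The fraction is at most $\max(\hat h,1)$ times
$$\frac{1+u}{1+\theta u}=1+(1-\theta)u-\frac{\theta(1-\theta)u^2}{1+\theta u}\le1+(1-\theta)u-\frac{\theta(1-\theta)u^2}{2}.$$
Averaging gives the stated bound.

(c) On a line, counting closed walks shows that the spectral distribution of $N$ converges to the law of $\cos\omega$, with $\omega$ uniform on $(0,\pi)$. For $\alpha_1>|\alpha_2|$, the mean of $(\alpha_1-\alpha_2\cos\omega)^{-1}$ is $(\alpha_1^2-\alpha_2^2)^{-1/2}$. With $\bar q=(1-\theta)/\hat h$, equation (S6) therefore becomes
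$$\bar q\,\{(\theta+\bar q)^2-\theta^2\hat\beta^2\}^{-1/2}=1-\theta+o_p(1).$$
Squaring and rearranging gives the result. ∎
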